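\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{Problem}{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
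\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbf{P}}

\begin{document}
\title[Existence of small Cohen-Macaulay modules]
{On the existence of small Cohen-Macaulay modules in mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every dimension and every characteristic, we prove Hochster's small Cohen-Macaulay conjecture for complete local domains with perfect residue field that admit a regular alteration whose fibers have dimension at most one. The bound on the fibers cannot be relaxed. We also prove that three-dimensional graded domains over such complete local rings of mixed characteristic have graded small Cohen-Macaulay modules, as Hartshorne, Hochster and Peskine-Szpiro showed in characteristic $p$, and we extend this to multigraded rings of any dimension. Some of the three-dimensional rings covered by our results have no small Cohen-Macaulay algebra, which answers a question of Shimomoto and Tavanfar.
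\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many arguments of local algebra become short once there is a finitely generated module on which a system of parameters is a regular sequence. Let $(R,\fm)$ be a Noetherian local ring. A finitely generated $R$-module $M\ne0$ with $\depth(M)=\dim(R)$ is called a \textit{small} (or \textit{maximal}) \textit{Cohen-Macaulay module}, and an $R$-algebra with this property is called a \textit{small Cohen-Macaulay algebra}. The search for such modules has been guided by the following conjecture; see \cite{Hochster}.

\begin{conjecture}[Hochster]
\label{Conj}
A complete local domain always has a small Cohen-Macaulay module.
\end{conjecture}

Normalization settles the conjecture in dimension at most two. Beyond that, the classical positive result is the following.

\begin{theorem}[Hartshorne, Hochster, Peskine-Szpiro; see \cite{Hochster} and \cite{STRemarks}]
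\label{HPS}
A three-dimensional $\mathbb{N}$-graded domain $R$, finitely generated over a perfect field $R_0$ of characteristic $p>0$, has a graded small Cohen-Macaulay module.
\end{theorem}

The module is a direct summand of a Frobenius pushforward, and Schoutens \cite{Schoutens} has carried this method over to three-dimensional pseudo-graded rings. In mixed characteristic the method is not available. The existence theorems known to us in that case treat special radical extensions of regular rings (for instance \cite{Katz}), special section rings and blow-up algebras \cite{ST}, or rings with a cyclic deficiency module \cite{STRemarks}, \cite{Xie}. In equal characteristic zero, both statements above have recently turned out to be false. Anghel \cite{Anghel} found cones over smooth complex surfaces without graded small Cohen-Macaulay modules. Counterexamples to Conjecture \ref{Conj} among the completions of such cones were then proposed by Chen \cite{Chen} and given in \cite{OpenAI}; see the survey \cite{Survey}. Thus the question is now which singularities do have small Cohen-Macaulay modules.

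Each of these counterexamples is resolved by one blow-up, whose closed fiber is a surface. The purpose of this paper is to show that no counterexample, in any dimension or characteristic, has a resolution whose closed fiber is a curve.

\begin{theorem}
\label{Main}
Let $R$ be a complete local domain with perfect residue field. Suppose that there is a projective, surjective and generically finite morphism $f:X\to\Spec(R)$ from a regular integral scheme, whose closed fiber has dimension at most one. Then $R$ has a small Cohen-Macaulay module.
\end{theorem}

No grading is assumed, nothing is assumed about the local cohomology of $R$, and the closed fiber may be singular, reducible and non-reduced. For example, the theorem applies to every three-dimensional singularity with a small resolution. By the counterexamples just mentioned, ``at most one'' cannot be replaced by ``at most two''.

Our second result contains the mixed characteristic counterpart of Theorem \ref{HPS}.

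\begin{theorem}
\label{Graded}
Let $A$ be a complete local domain with perfect residue field. Let $R=\bigoplus_{u\in\ZZ^r}R_u$ be a graded domain that is finitely generated over $R_0=A$, and whose degrees span $\mathbb{Q}^r$. Assume that $\dim(R)\le r+2$, and that $\dim(R)\le r+1$ if $A$ is a field. Then $R$ has a finitely generated graded module $M$ such that $M_\fp$ is a small Cohen-Macaulay $R_\fp$-module for every prime $\fp$.

In particular, this holds for every three-dimensional $\ZZ$-graded domain that is finitely generated over a complete local domain $R_0$ of mixed characteristic with perfect residue field.
\end{theorem}

Together with Theorem \ref{HPS}, this shows that among three-dimensional $\mathbb{N}$-graded domains over complete local rings $R_0$ with perfect residue field, the conjecture can fail only when $R_0$ is a field of characteristic zero. The dimension bounds in Theorem \ref{Graded} cannot be raised (Remark \ref{Sharp}).

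Shimomoto and Tavanfar \cite{ST}, building on Bhatt's work \cite{Bhatt} in characteristic $p$, constructed normal domains of mixed characteristic in each dimension $d\ge4$ that have small Cohen-Macaulay modules but no small Cohen-Macaulay algebra. They asked whether small Cohen-Macaulay algebras always exist in dimension three \cite[Problem 1]{ST}. They do not, and in particular the module in Theorem \ref{Main} cannot be upgraded to an algebra.

\begin{theorem}
\label{NoAlgebra}
Let $V$ be a complete discrete valuation ring of mixed characteristic with algebraically closed residue field. There is a three-dimensional complete normal local domain, flat over $V$ and with an isolated singularity, that has a small Cohen-Macaulay module and has no small Cohen-Macaulay algebra.
\end{theorem}

Theorems \ref{Main} and \ref{Graded} are deduced from the next statement, which is the technical core of the paper. In it, $\omega_X$ is the dualizing sheaf, and $L\cdot C=\chi(L|_C)-\chi(\cO_C)$.

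\begin{theorem}
\label{Core}
Let $A$ be a complete local ring with perfect residue field. Let $X$ be a connected regular scheme, projective over $A$, whose closed fiber $X_0$ has dimension at most one. Then the following hold.
\begin{enumerate}
\item
Every closed subscheme $C\subseteq X_0$ satisfies $2\chi(\cO_C)+\omega_X\cdot C\ge0$.
\item
There is a vector bundle $E\neq0$ on $X$ with $H^1(X,E)=H^1(X,E^\vee\otimes\omega_X)=0$.
\end{enumerate}
\end{theorem}

When $X$ is a surface and $C$ is a divisor, the number in (1) is $-C^2$. So (1) extends the lemmas of Zariski and Mumford on curves in fibers to all dimensions. In characteristic $p$ we prove it by letting the Frobenius map rescale both terms, in the spirit of the theory of Dutta multiplicities \cite{Roberts}. The main new step is in mixed characteristic. There we show that, along $X_0$, the divisor $p=0$ of $X$ is also a divisor with numerically trivial normal bundle in a regular formal scheme \emph{of characteristic $p$} (Proposition \ref{Companion}), and we use the Frobenius map of that formal scheme. The passage from (1) to (2) is a variant of Faltings' cohomological criterion for semistability on curves \cite{Faltings}. We prove it by the method of Kronecker modules of \'Alvarez-C\'onsul and King \cite{ACK}.

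Theorem \ref{Core} is proved in Section 2, and the other three theorems in Section 3.

\section{Vanishing of cohomology on regular schemes with one-dimensional fibers}

\subsection{Some facts concerning one-dimensional fibers}
\label{Setting}

Throughout this section, $(A,\fm,k)$ and $X$ are as in Theorem \ref{Core}, and $d=\dim(X)$. If $X_0$ is finite, then $X$ is affine and the theorem is trivial. So we assume $\dim(X_0)=1$. Then $Z:=(X_0)_{\rm red}$ is a connected projective curve, and it contains all closed points of $X$.

Replacing $A$ by its image in $H^0(X,\cO_X)$, we assume that $A$ is a domain. Write it as a quotient of a power series ring $P$ over $k$ (in equal characteristic) or over $W(k)$ (in mixed characteristic). Embed $X$ in $Y=\bP^N_P$ with codimension $c\ge1$ and conormal bundle $\cN$. Then
$$
\omega_X=\omega_{Y/P}|_X\otimes(\det\cN)^{-1},
$$
and $\omega_X[d]$ is the exceptional inverse image of the normalized dualizing complex of $A$. The local ring of $X$ at each closed point has dimension $d$.

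Let $P'$ be the corresponding power series ring over $\overline k$ or $W(\overline k)$. It is flat over $P$, with closed fiber $\overline k$. Since $k$ is perfect, $X\otimes_PP'$ is regular. Its closed fiber is $X_0\otimes_k\overline k$, and its dualizing sheaf is the pullback of $\omega_X$. Hence it suffices to prove Theorem \ref{Core}(1) for the connected components of this scheme. \emph{Until the last proof of this section, $k$ is algebraically closed.}

Let $Q$ be a coherent sheaf on a thickening of $Z$, and let $\eta_i$ be the generic points of the components $Z_i$ of $Z$. For a line bundle $L$, put
$$
L\cdot Q=\sum_i\ell(Q_{\eta_i})\deg(L|_{Z_i}).
$$
By d\'evissage to the normalizations of the $Z_i$, a vector bundle $E$ of rank $r$ satisfies
\begin{equation}
\label{RR}
\chi(Q\otimes E)=r\chi(Q)+\det(E)\cdot Q.
\end{equation}
If $k$ has characteristic $p>0$, then $q$ denotes a power of $p$, and $\fm^{[q]}$ is the ideal generated by $p$ and the $q$-th powers of the elements of $\fm$.

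\begin{lemma}
\label{Fibers}
Let $\cF$ be a coherent sheaf on $X$ whose support has dimension $n\ge1$.
\begin{enumerate}[(i)]
\item
We have $H^i(X,\cF)=0$ for $i\ge2$, and $H^1(X,\cF/\fa\cF)=H^1(X,\cF)\otimes_AA/\fa$ for each ideal $\fa\subseteq A$.
\item
If $k$ has characteristic $p>0$ and $p\cF=0$, then $H^1(X,\cF/\fm^{[q]}\cF)$ has length $O(q^{n-1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
The vanishing follows from the theorem on formal functions. It makes $H^1$ right exact, which gives (i). If $H^1(X,\cF)_\fp\ne0$, then the fiber of $\Supp\cF$ over $\fp$ contains a curve, whose closure has dimension $\dim(A/\fp)+1$. So the finite $A$-module $H^1(X,\cF)$ has dimension at most $n-1$. Since $\fm^{[q]}\supseteq\fm^{bq}$ for a constant $b$, part (ii) follows from (i).
\end{proof}

\subsection{An inequality arising from the Frobenius map}

By a \textit{regular thickening of $Z$ in characteristic $p$} we mean a Noetherian formal scheme $\fX$ over $k$, where $k$ has characteristic $p>0$, such that the underlying reduced scheme of $\fX$ is $Z$, its affine rings are regular and $F$-finite, and its local rings at closed points have dimension $d$.

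We recall some standard facts. A regular $F$-finite ring $B$ has $p$-bases locally, its module of K\"ahler differentials $\Omega_B$ is finite projective, and $B$ is formally smooth over $\mathbb{F}_p$ for the discrete topology. The formation of $\Omega_B$ and of $F_*B$ commutes with localization and completion. Thus $\Omega_\fX$ and $F_*\cO_\fX$ are vector bundles on $\fX$, of ranks $d$ and $p^d$.

\begin{lemma}
\label{Frobenius}
Let $\fX$ be a regular thickening of $Z$ in characteristic $p$, and put $K=\det\Omega_\fX$. Let $C\subseteq\fX$ be defined by an ideal $\cI$ that contains an ideal of definition. If $h^1(\cO_\fX/\cI^{[q]})=O(q^{d-1})$, then $2\chi(\cO_C)+K\cdot C\ge0$.
\end{lemma}

\begin{proof}
The bundle $F^*F_*\cO_\fX=\cO_\fX\otimes_{\cO_\fX^p}\cO_\fX$ is filtered by the powers of the ideal of the diagonal. In terms of a local $p$-basis, the associated graded algebra is $\Sym\Omega_\fX$ modulo the $p$-th powers of the linear forms. Its determinant is $K^{p^d(p-1)/2}$. Since $F^*$ multiplies degrees of line bundles by $p$, the bundle $\det F_*\cO_\fX$ is numerically $\frac12p^{d-1}(p-1)K$.

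Let $Q$ be a coherent sheaf killed by an ideal of definition. As $k$ is perfect, the projection formula and (\ref{RR}) give
$$
\chi(F^*Q)=\chi(Q\otimes F_*\cO_\fX)=p^d\chi(Q)+\tfrac12p^{d-1}(p-1)K\cdot Q.
$$
The local ring of $\fX$ at each $\eta_i$ is regular of dimension $d-1$, so $K\cdot F^*Q=p^{d-1}K\cdot Q$. Hence $F^*$ multiplies $2\chi(Q)+K\cdot Q$ by $p^d$. Iterating, we obtain
$$
q^d\big(2\chi(\cO_C)+K\cdot C\big)=2\chi(\cO_\fX/\cI^{[q]})+q^{d-1}K\cdot C.
$$
By hypothesis, the right side is bounded below by a constant times $q^{d-1}$. Now let $q\to\infty$.
\end{proof}

In mixed characteristic, the following proposition supplies the formal scheme to which the lemma will be applied.

\begin{proposition}
\label{Companion}
Suppose that $A$ has mixed characteristic. Let $D\subset X$ be the divisor $p=0$, and let $\fD$ be its formal completion along $Z$. Then $\fD$ is an effective Cartier divisor in a regular thickening $\fX$ of $Z$ in characteristic $p$, in such a way that on every component of $Z$:
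\begin{enumerate}[(i)]
\item
the conormal bundle $\cK$ of $\fD$ in $\fX$ has degree zero;
\item
$\det\Omega_\fX$ and $\omega_X$ have the same degree.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\overline Y\subset Y$ be the divisor $p=0$. It is regular and $F$-finite. Since $X$ is flat over $W(k)$, the scheme $D$ is a local complete intersection of codimension $c$ in $\overline Y$, with conormal bundle $\cN|_D$.

\medskip
\textbf{Step 1: Local charts.}
Let $S\subset Z$ be a finite set of closed points. At each $z\in S$, the embedding dimension of $D$ is at most $d$, while $\overline Y$ has dimension $d-1+c$. So the map $\cN\otimes k(z)\to\fm_{\overline Y,z}/\fm_{\overline Y,z}^2$ has rank at least $c-1$. By the Chinese remainder theorem, the ideal of $D$ in a neighborhood of $S$ has generators $w_1,\ldots,w_{c-1},f$ such that $V(w_1,\ldots,w_{c-1})$ is regular. We complete this regular scheme along $Z$. The result is a thickening of the required kind of an open subset of $Z$ containing $S$, in which $\fD$ is the divisor $f=0$.

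Choose one such chart $(U_1,f_1)$ with $U_1$ dense in $Z$. Choose a second chart $(U_2,f_2)$ with $U_2$ dense and containing the finite set $Z\setminus U_1$. Let $V\subseteq U_1\cap U_2$ be a dense affine open subset that is a disjoint union of smooth opens $V_i\subset Z_i$. We may replace $U_2$ by $V\cup(Z\setminus U_1)$, so that $U_1\cap U_2=V$. Therefore, to construct $\fX$, it is enough to identify the two charts over each $V_i$, and we are free to shrink $V_i$.

\medskip
\textbf{Step 2: Gluing.}
Let $B_1,B_2$ be the rings of the two charts over $V_i$. Each $B_j$ is a regular $F$-finite domain of dimension $d$, complete with respect to the ideal $I_j$ of $V_i$, and $B_j/(f_j)=\overline B:=\cO_\fD(V_i)$.

Suppose first that $D$ is regular at $\eta_i$. After shrinking, $\overline B$ is regular, hence formally smooth. So $B_j\to\overline B$ has a section, and $B_j\cong\overline B[[f_j]]$. We glue by sending $f_1$ to $f_2$. Then $\cK$ is trivial on $Z_i$.

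Suppose next that $D$ is singular at $\eta_i$. After shrinking, $f_j\in I_j^2$. By formal smoothness there is a map $\varphi:B_1\to B_2$ lifting the identity of $\overline B$. It induces an isomorphism $B_1/I_1^2\to B_2/I_2^2$, so it is surjective by completeness. As both rings are domains of dimension $d$, it is an isomorphism, and we glue by $\varphi$.

In both cases the gluing is automatically $k$-linear, because $k$ is perfect. This defines $\fX$.

\medskip
\textbf{Step 3: Degrees.}
Let $\nu:\widetilde Z\to Z_i$ be the normalization. The complexes
$$
[\cK\to\Omega_\fX|_\fD]\quad\mbox{and}\quad[\cN|_\fD\to\Omega_{\overline Y}|_\fD]
$$
are the naive cotangent complexes of $\fD$ for two embeddings in formally smooth formal schemes. Locally they are related by a homotopy equivalence that is canonical up to homotopy. Hence their pullbacks to $\widetilde Z$ have isomorphic cohomology sheaves. In particular,
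$$
\deg\nu^*\Omega_\fX-\deg\nu^*\cK=\deg\nu^*\Omega_{\overline Y}-\deg\nu^*\cN=\deg\nu^*\omega_X,
$$
so (ii) follows from (i).

It remains to prove (i) when $D$ is singular at $\eta_i$, and therefore at every point of $Z_i$. In this case $\nu^*\cK\to\nu^*\Omega_\fX$ vanishes at every closed point, so it is zero. Thus
$$
\nu^*\cK\cong\ker(\nu^*\cN\to\nu^*\Omega_{\overline Y}).
$$
We show that this kernel is trivial. Choose an embedding $\widetilde Z\subset\bP^3_k$, and let $X'$, $Y'$, $\overline Y{}'$ be the products of $X$, $Y$, $\overline Y$ with $\bP^3$ over $W(k)$. Then $\widetilde Z$ is a closed subscheme of each of them. Let $\mathcal{V}$ be its conormal bundle in $Y'$.

Since $\widetilde Z\subset X'\subset Y'$ are all regular, $\nu^*\cN$ is a subbundle of $\mathcal{V}$. Since $\widetilde Z\subset\overline Y{}'\subset Y'$ are all regular, the class of $p$ spans a trivial line subbundle of $\mathcal{V}$, and the quotient is the conormal bundle of $\widetilde Z$ in $\overline Y{}'$. The latter is a subbundle of $\Omega_{\overline Y{}'}|_{\widetilde Z}$, and $\nu^*\Omega_{\overline Y}$ is a direct summand of this bundle. Consequently, at a closed point $z\in\widetilde Z$, the kernel of $\nu^*\cN\otimes k(z)\to\nu^*\Omega_{\overline Y}\otimes k(z)$ is the intersection of $\nu^*\cN\otimes k(z)$ with the line spanned by $p$ in $\mathcal{V}\otimes k(z)$. This kernel is nonzero for every $z$, because $D$ is singular at $\nu(z)$. It follows that $p$ is a nowhere vanishing section of $\nu^*\cN$ and that it generates the kernel. So $\nu^*\cK\cong\cO_{\widetilde Z}$.
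\end{proof}

\begin{proof}[Proof of Theorem \ref{Core}(1)]
We distinguish three cases.

\medskip
\textbf{Characteristic $p$.}
Let $\fX$ be the completion of $X$ along $Z$. The conormal sequence of $X\subset Y$ shows that $\det\Omega_X\cong\omega_X$. The ideal $\cI$ of $C$ contains $\fm\cO_X$, so $\cO_X/\cI^{[q]}$ is a quotient of $\cO_X/\fm^{[q]}\cO_X$. By Lemma \ref{Fibers}, its $h^1$ is $O(q^{d-1})$, and Lemma \ref{Frobenius} applies.

\medskip
\textbf{Mixed characteristic.}
Take $\fD\subset\fX$ and $\cK$ from Proposition \ref{Companion}. As $C\subseteq X_0\subseteq D$, we may regard $C$ as a subscheme of $\fX$, with ideal $\cI$. By Lemma \ref{Frobenius} and Proposition \ref{Companion}(ii), it suffices to show that $h^1(\cO_\fX/\cI^{[q]})=O(q^{d-1})$.

The ideal of $\fD$ is locally principal and contained in $\cI$, so its $q$-th power is contained in $\cI^{[q]}$. Filtering by its powers, we see that $\cO_\fX/\cI^{[q]}$ has a filtration with $q$ graded pieces, the $a$-th of which is a quotient of $\cK^a/\fm^{[q]}\cK^a$.

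By Fujita's vanishing theorem and Castelnuovo-Mumford regularity, there is an ample line bundle $H$ on $X$ with the following property. For every numerically trivial line bundle $L$ on $X_0$, the sheaf $L\otimes H|_{X_0}$ is globally generated and has $H^1=0$. It is then generated by $b:=\chi(H|_{X_0})$ sections. By Proposition \ref{Companion}(i), this applies to $L=\cK^a|_{X_0}$ for all $a$. The graded pieces of the $\fm$-adic filtration of $\cK^a\otimes H$ are quotients of sums of copies of $L\otimes H|_{X_0}$, so they have $H^1=0$, and the $b$ sections lift to $\fD$. Thus every $\cK^a$ is a quotient of $(H^{-1}|_\fD)^{\oplus b}$. Since $\dim(D)=d-1$, Lemma \ref{Fibers} gives
$$
h^1(\cO_\fX/\cI^{[q]})\le q\,b\,h^1\big(H^{-1}\otimes\cO_D/\fm^{[q]}\cO_D\big)=q\cdot O(q^{d-2}),
$$
as required.

\medskip
\textbf{Characteristic zero.}
Here $P=k[[t]]$, where $t$ is a finite set of variables. Choose a finite resolution $\cF_\bullet$ of $\cO_X$ by sums of line bundles on $\bP^N_P$, with $\cF_0=\cO$. By Popescu's theorem \cite{Popescu}, $P$ is a filtered colimit of smooth $k[t]$-algebras. So $\cF_\bullet$ descends to a complex $\cF^B_\bullet$ on $\bP^N_B$ for one such algebra $B$. Its zeroth homology is the structure sheaf of a closed subscheme $X_B$. Let $\fn\subset B$ be the preimage of the maximal ideal of $P$. The fiber of $X_B$ over $\fn$ is $X_0$.

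The map $\widehat{B_\fn}\to P$ is a surjection of regular local rings, so its kernel is generated by a regular sequence $y$. The complex $\cF^B_\bullet$ becomes acyclic modulo $y$. By Nakayama's lemma, at every point of $X_0$ it is itself acyclic, and $y$ is a regular sequence on $X_B\otimes_B\widehat{B_\fn}$ that cuts out the regular scheme $X$. Hence $X_B$ is smooth over $k$ along $X_0$, and its conormal bundle in $\bP^N_B$ restricts to $\cN$. So $\omega_{X_B/k}|_{X_0}\cong\omega_X|_{X_0}$. After shrinking $\Spec(B)$ around $\fn$, we may assume that $X_B$ is smooth over $k$.

Now spread out $B$, $\fn$, $X_B$ and $C$ over a finitely generated subring $\Lambda\subset k$. We arrange that $B$ and $X_B$ are smooth over $\Lambda$, and that $C$ and $X_0$ are flat over $\Lambda$. Specialize along a homomorphism $\Lambda\to\overline{\mathbb{F}}_p$ and complete the base at the specialization of $\fn$. This preserves $\dim(X_0)$, $\chi(\cO_C)$ and the degree of the canonical sheaf on $C$. The first case, applied to each connected component, finishes the proof.
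\end{proof}

\subsection{Vector bundles arising from Kronecker modules}

We use the following theorem of linear algebra, which compares two descriptions of the non-commutative rank of a space of matrices. See \cite[Theorem 1.5]{IQS} for a proof over any large field and for its history. It is stated there for square matrices, and one reduces to that case by adding zero rows.

\begin{theorem}
\label{Rank}
Let $U,V$ be finite-dimensional vector spaces over an infinite field $k$, and let $\mathcal{B}\subseteq\Hom(U,V)$ be a linear subspace. Suppose that $\dim(U/U')+\dim(\mathcal{B}U')\ge\dim(V)$ for all subspaces $U'\subseteq U$. Then for some $s\ge1$, the space $\mathcal{B}\otimes M_s(k)\subseteq\Hom(U^s,V^s)$ contains a surjective map.
\end{theorem}

The proof of the next proposition follows the approach of \cite{ACK}. We give it in full, because we need a twist by half of a line bundle and two vanishing conditions at once.

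\begin{proposition}
\label{Generic}
Let $W$ be a one-dimensional projective scheme over $k$, and let $K$ be a line bundle on $W$. Put $\psi(Q)=\chi(Q)+\frac12K\cdot Q$. If $\psi(\cO_C)\ge0$ for all closed subschemes $C\subseteq W$, then there is a vector bundle $E$ of positive rank on $W$ with $H^1(W,E)=H^1(W,E^\vee\otimes K)=0$.
\end{proposition}

\begin{proof}
Choose a line bundle $G$ such that $H:=K\otimes G^2$ is very ample. Put $L_j=K\otimes G\otimes H^j$ and $\delta(Q)=\frac12H\cdot Q$. Then $L_j^2=K\otimes H^{2j+1}$, and so
$$
\chi(Q\otimes L_j)=\psi(Q)+(2j+1)\delta(Q).
$$
We shall choose integers $n\gg m\gg0$. Write $\beta=2m+1$ and $\alpha=2n+1$. We take $m$ so large that $H^1(W,L_j)=0$ for $j\ge m$.

\begin{claim}
\label{Dichotomy}
For $m\gg0$, the following holds for every closed subscheme $C\subseteq W$, with ideal $\cJ$. The number $u=h^0(L_m)-h^0(\cJ\otimes L_m)$ satisfies either $u=\psi(\cO_C)+\beta\delta(\cO_C)$ or $u\ge\frac12+\beta\delta(\cO_C)$.
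\end{claim}

\begin{proof}[Proof of the claim]
If $H^1(\cJ\otimes L_m)=0$, then the first alternative holds. Suppose that this group is nonzero. Choose a finite map $g:W\to\bP^1_k$ with $g^*\cO(1)=H$. The sheaf $g_*(\cJ\otimes L_0)$ is the sum of a torsion sheaf and $\rho=2\delta(\cJ)$ line bundles. It is contained in the fixed sheaf $g_*L_0$. So there is a constant $b\ge0$, independent of $\cJ$ and $m$, that bounds from above the length of the torsion, the rank $\rho$, and the degrees of these line bundles. One of the line bundles has nonzero $H^1$, and hence no sections, after twisting by $\cO(m)$. Therefore $h^0(\cJ\otimes L_m)\le b+(\rho-1)(m+b+1)$, and
\begin{align*}
u-\beta\delta(\cO_C)&=\psi(\cO_W)+\rho(m+\tfrac12)-h^0(\cJ\otimes L_m)\\
&\ge\psi(\cO_W)+m+1-\rho(b+\tfrac12).
\end{align*}
This is at least $\frac12$ for $m\gg0$.
\end{proof}

Fix such an $m$. Put $U=H^0(L_m)$, $V=H^0(L_n)$ and $\mathcal{H}=H^0(H^{n-m})$. A subspace $U'\subseteq U$ generates a subsheaf $\cJ\otimes L_m$, and we let $C$ be the subscheme defined by $\cJ$. As $U'$ runs through the Grassmannians of $U$, these subsheaves and the kernels of $U'\otimes\cO_W\to\cJ\otimes L_m$ form bounded families. So $\psi(\cO_C)$ takes finitely many values, and for $n\gg0$ we have
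$$
H^1(\cJ\otimes L_n)=0\quad\mbox{and}\quad\mathcal{H}U'=H^0(\cJ\otimes L_n)
$$
for all $U'$ simultaneously. Hence $\dim(V/\mathcal{H}U')=\psi(\cO_C)+\alpha\delta(\cO_C)$, while $\dim(U/U')\ge u$. We deduce that, for $n\gg0$,
\begin{equation}
\label{Hall}
\alpha\dim(U/U')\ge\beta\dim(V/\mathcal{H}U')\quad\mbox{for all }U'\subseteq U.
\end{equation}
Indeed, in the first case of Claim \ref{Dichotomy} this follows from $(\alpha-\beta)\psi(\cO_C)\ge0$. In the second case it holds once $\alpha/2$ exceeds all the values of $\beta\psi(\cO_C)$.

Let $\mathcal{B}\subseteq\Hom(U^\alpha,V^\beta)$ be the space of maps given by $\beta\times\alpha$ matrices with entries in $\mathcal{H}$. For a subspace $\widetilde U\subseteq U^\alpha$, let $U'\subseteq U$ be the sum of its $\alpha$ projections. Then $\widetilde U\subseteq(U')^\alpha$ and $\mathcal{B}\widetilde U=(\mathcal{H}U')^\beta$. So (\ref{Hall}) gives the hypothesis of Theorem \ref{Rank}. For some $s$, which we may take to be even, a general map
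$$
\varphi:L_m^{\oplus\alpha s}\to L_n^{\oplus\beta s}
$$
is therefore surjective on global sections. A general $\varphi$ is also surjective as a map of bundles, since $H^{n-m}$ is globally generated, $\alpha>\beta$ and $\dim(W)=1$. Thus $E_1:=\ker\varphi$ is a vector bundle of even rank $r=(\alpha-\beta)s$ with $H^1(W,E_1)=0$. Its determinant is
$$
(K\otimes H^\beta)^{\alpha s/2}\otimes(K\otimes H^\alpha)^{-\beta s/2}=K^{r/2}.
$$
The bundle $E_2:=E_1^\vee\otimes K$ has the same rank and the same determinant, and it satisfies $H^1(W,E_2^\vee\otimes K)=0$.

Choose $l$ such that both $E_i\otimes H^l$ are globally generated. As $\dim(W)=1$, any $r-1$ general sections of $E_i\otimes H^l$ are linearly independent at every point. So $E_1$ and $E_2$ both occur among the extensions
$$
0\to(H^{-l})^{\oplus(r-1)}\to E\to K^{r/2}\otimes H^{l(r-1)}\to0,
$$
which form a family over the affine space $\Ext^1\big(K^{r/2}\otimes H^{l(r-1)},H^{-l}\big)^{\oplus(r-1)}$. On this affine space, each of the conditions $H^1(E)=0$ and $H^1(E^\vee\otimes K)=0$ defines a nonempty open subset. The two subsets meet.
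\end{proof}

\begin{proof}[Proof of Theorem \ref{Core}(2)]
Now $k$ is only assumed to be perfect. By part (1) for the base change described in \S\ref{Setting}, Proposition \ref{Generic} applies to $W=X_0\otimes_k\overline k$, with $K$ the pullback of $\omega_X$. The resulting bundle is defined over a finite extension $k'$ of $k$. Pushforward along the finite \'etale map $X_0\otimes_kk'\to X_0$ commutes with taking duals. So we obtain a vector bundle $E_0\ne0$ on $X_0$ with $H^1(E_0)=H^1(E_0^\vee\otimes\omega_X)=0$.

The obstructions to lifting $E_0$ successively to the schemes $X\otimes A/\fm^j$ lie in second cohomology groups of coherent sheaves on $X_0$, which vanish. By Grothendieck's existence theorem, $E_0$ lifts to a vector bundle $E$ on $X$. Lemma \ref{Fibers}(i) and Nakayama's lemma give the two required vanishings.
\end{proof}

\section{Constructing small Cohen-Macaulay modules}

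\subsection{Local rings with a regular model with one-dimensional fibers}

The link with Cohen-Macaulay modules is the following well-known consequence of Grothendieck duality.

\begin{lemma}
\label{Duality}
Let $R$ be a Noetherian domain with a dualizing complex $\omega_R^\bullet$. Let $f:X\to\Spec(R)$ be a proper, surjective and generically finite morphism from an integral Cohen-Macaulay scheme, and write $f^!\omega_R^\bullet=\omega_X[n]$. Let $E\ne0$ be a vector bundle on $X$ such that
$$
H^i(X,E)=H^i(X,E^\vee\otimes\omega_X)=0\quad\mbox{for all }i>0.
$$
Then $H^0(X,E)_\fp$ is a small Cohen-Macaulay $R_\fp$-module for every prime $\fp$.
\end{lemma}

\begin{proof}
The module $M=H^0(X,E)$ is finitely generated. It has positive rank, because $f$ is finite and surjective over a dense open subset. Since $M=\mathbf{R}\Gamma(X,E)$, duality gives
$$
\mathbf{R}\Hom_R(M,\omega_R^\bullet)\cong\mathbf{R}\Gamma(X,E^\vee\otimes\omega_X)[n],
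$$
and this complex has only one nonzero cohomology module. By local duality, each $M_\fp$ is Cohen-Macaulay, and it has full support.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Apply Theorem \ref{Core}(2) with $A=R$. The groups $H^i$ with $i\ge2$ vanish on $X$, so Lemma \ref{Duality} applies to the resulting bundle.
\end{proof}

\begin{remark}
The module just constructed is locally free on the open set over which $f$ is an isomorphism. The ring itself need not be Cohen-Macaulay. Suppose, for instance, that $\dim(R)\ge3$ and that $f$ is an isomorphism over the punctured spectrum. Then $X_0$ has codimension at least two in $X$, so $H^1(X,\cO_X)$ embeds in $H^1(X\setminus X_0,\cO_X)=H^2_\fm(R)$. Hence $\depth(R)\le2$ whenever $H^1(X_0,\cO_{X_0})\ne0$.
\end{remark}

\subsection{Graded rings over complete local rings}

To prove Theorem \ref{Graded}, we replace $\Spec(R)$ by a flat family of toric schemes over a regular scheme of dimension at most two. The construction is modeled on the description of torus actions by polyhedral divisors due to Altmann and Hausen \cite{AH}.

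\begin{proof}[Proof of Theorem \ref{Graded}]
We may assume that the degrees of $R$ generate the group $\ZZ^r$. Inverting the nonzero homogeneous elements of $R$ gives a Laurent polynomial ring $K[\ZZ^r]=\bigoplus_uKx^u$ over a field $K$. Write
$$
R=A[g_1x^{u_1},\ldots,g_nx^{u_n}],\quad g_i\in K^\times,
$$
and let $\sigma\subseteq\mathbb{R}^r$ be the cone spanned by the $u_i$. Let $\tau$ be the transcendence degree of $K$ over $\Frac(A)$. The dimension formula, applied to a maximal ideal of $R$ lying over the maximal ideal of $A$, gives $\dim(A)+\tau+r\le\dim(R)$. So $\dim(A)+\tau\le2$, and $\tau\le1$ if $A$ is a field. Consequently, an integral projective $A$-scheme whose function field is a finite extension of $K$ has dimension at most two, and its closed fiber has dimension at most one.

\medskip
\textbf{Step 1: A finite extension of $R$.}
For $\lambda\in\mathbb{R}^n$, put $u(\lambda)=\sum\lambda_iu_i$. For $u\in\sigma$, let $\Delta_u$ be the polyhedron of those $\lambda\in\mathbb{R}^n_{\ge0}$ with $u(\lambda)=u$. Let $e>0$ be a common multiple of the nonzero $r\times r$ minors of the matrix $(u_1,\ldots,u_n)$. By Cramer's rule, for $u\in\sigma\cap\ZZ^r$ all vertices of $\Delta_u$ belong to the finitely generated monoid
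$$
\Lambda=\{\lambda\in\tfrac1e\ZZ_{\ge0}^n\mid u(\lambda)\in\ZZ^r\}.
$$
Choose $e$-th roots $h_i$ of the $g_i$. Put $K'=K(h_1,\ldots,h_n)$ and $g^\lambda=\prod h_i^{e\lambda_i}$. The graded ring
$$
R'=A[g^\lambda x^{u(\lambda)}\mid\lambda\in\Lambda]\subseteq K'[\ZZ^r]
$$
is a finite extension of $R$, since the $e$-th powers of its generators lie in $R$.

\medskip
\textbf{Step 2: A model of $K'$.}
Let $Y$ be an integral projective $A$-scheme with function field $K'$. For $u\in\sigma\cap\ZZ^r$, let $\cI_u$ be the coherent fractional ideal of $Y$ generated by the $g^\lambda$ with $\lambda\in\Lambda\cap\Delta_u$. Then $\mathcal{A}=\bigoplus_u\cI_ux^u$ is the $\cO_Y$-subalgebra of $K'[\ZZ^r]$ generated by $R'$.

By the flattening theorem \cite[I, Th\'eor\`eme 5.2.2]{RG}, after blowing up $Y$ we may assume that $\mathcal{A}$ is flat. This means that all $\cI_u$ are invertible, a property that persists under further modifications of $Y$. By resolution of singularities of excellent surfaces \cite{Lipman} and of curves on them, we may also assume that $Y$ is regular, and that the divisors of the $h_i$ are supported on a simple normal crossing divisor.

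Put $X=\Spec_Y(\mathcal{A})$, with structure map $\pi:X\to Y$. It is an integral closed subscheme of $Y\times_A\Spec(R')$. Hence $X\to\Spec(R)$ is projective, surjective and generically finite.

\begin{claim}
\label{Toric}
The morphism $\pi$ is flat with Cohen-Macaulay fibers, and $\pi_*\omega_{X/Y}\cong\bigoplus\cI_u$, where $u$ runs over the lattice points in the interior of $\sigma$.
\end{claim}

\begin{proof}[Proof of the claim]
Let $y\in Y$, and let $s_1,\ldots,s_m$ be local equations for the branches of the normal crossing divisor at $y$. The order of $g^\lambda$ along $s_j$ is a linear function $v_j(\lambda)$. It is nonnegative on the rational cone $\Delta_0$, because $R'_0$ is integral over $A$. Therefore $\mu_j(u)=\min\{v_j(\lambda)\mid\lambda\in\Delta_u\}$ is a finite, convex, rational piecewise linear function on $\sigma$. For a lattice point $u$, the minimum is attained at a vertex, and so at a point of $\Lambda$. The invertible ideal $\cI_{u,y}$ is generated by one of the $g^\lambda$, which then divides all the others. Thus $\cI_{u,y}$ is generated by $s^{\mu(u)}=\prod s_j^{\mu_j(u)}$.

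Let $S$ be the monoid of lattice points of the rational polyhedral cone
$$
\{(a,u)\in\mathbb{R}^m\times\sigma\mid a_j\ge\mu_j(u)\mbox{ for all }j\}.
$$
The monoid ring $\ZZ[S]$ is free over the polynomial ring $\ZZ[s]=\ZZ[s_1,\ldots,s_m]$, with basis $s^{\mu(u)}x^u$, and
$$
\mathcal{A}_y=\cO_{Y,y}\otimes_{\ZZ[s]}\ZZ[S].
$$
By the theorems of Hochster and Danilov-Stanley \cite[Theorem 6.3.5]{BH}, the fibers of $\ZZ\to\ZZ[S]$ are normal and Cohen-Macaulay, and its relative dualizing module is spanned by the forms $s^ax^u\dlog s\wedge\dlog x$ with $(a,u)$ in the interior of the cone. (Over $\ZZ$ this module is reflexive, so the formula can be checked on the smooth locus, as over a field.) The interior lattice points are those with $u$ in the interior of $\sigma$ and $a_j\ge\mu_j(u)+1$ for all $j$. The dualizing module of $\ZZ[s]$ is generated by $s_1\cdots s_m\dlog s$.

Hence $\ZZ[s]\to\ZZ[S]$ is flat with Cohen-Macaulay fibers. Its relative dualizing module is free over $\ZZ[s]$ on the forms $s^{\mu(u)}x^u\dlog x$ with $u$ in the interior of $\sigma$. Both assertions are preserved by base change. The resulting description of $\omega_{X/Y}$ at $y$ is an equality of submodules of $K'[\ZZ^r]\dlog x$, so the descriptions at different points glue.
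\end{proof}

\textbf{Step 3: The module.}
By Claim \ref{Toric}, $X$ is Cohen-Macaulay with dualizing sheaf $\omega_X=\omega_{X/Y}\otimes\pi^*\omega_Y$. Let $E$ be a bundle on $Y$ as in Theorem \ref{Core}(2). Each $\cI_u$ is globally generated, and $H^1$ is right exact on $Y$. So
$$
H^1(Y,E\otimes\cI_u)=H^1(Y,E^\vee\otimes\omega_Y\otimes\cI_u)=0\quad\mbox{for all }u\in\sigma\cap\ZZ^r.
$$
Since $\pi$ is affine, it follows that $\pi^*E$ and $\pi^*E^\vee\otimes\omega_X$ have no higher cohomology. By Lemma \ref{Duality}, the graded module
$$
M=H^0(X,\pi^*E)=\bigoplus_uH^0(Y,E\otimes\cI_u)
$$
has the required property.

For the last assertion of the theorem, note that $R_0$ is not a field. If the grading is nontrivial, we apply what we have proved with $r=1$. (A trivial grading is excluded by the standing hypothesis on the degrees.)
\end{proof}

\begin{remark}
\label{Sharp}
Let $T$ be a three-dimensional $\mathbb{N}$-graded domain over $\mathbb{C}$ without graded small Cohen-Macaulay modules \cite{Anghel}. It shows that the case where $A$ is a field needs the stronger bound in Theorem \ref{Graded}.

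It also shows that $r+2$ cannot be replaced by $r+3$ in mixed characteristic. Identify $\mathbb{C}$ with an algebraic closure of $\Frac(W(\overline{\mathbb{F}}_p))$. Then $T\cong R\otimes_V\mathbb{C}$, where $V$ is a discrete valuation ring finite over $W(\overline{\mathbb{F}}_p)$ and $R$ is a four-dimensional $\mathbb{N}$-graded domain with $R_0=V$. A module over $R$ as in Theorem \ref{Graded} would give one over $T$ by base change.
\end{remark}

\subsection{An example arising from an elliptic curve}

Bhatt's obstruction to small Cohen-Macaulay algebras in characteristic $p$ comes from rigid cohomology \cite{Bhatt}. We use instead a family of line bundles. The underlying principle goes back to Grothendieck \cite{SGA2}: line bundles on the punctured spectrum of a ring of depth at least three do not deform.

\begin{proposition}
\label{Picard}
Let $(R,\fm,k)$ be a complete local domain of dimension $d\ge3$, with $k$ algebraically closed. Let $X\to\Spec(R)$ be a projective morphism from a regular integral scheme that is an isomorphism over the punctured spectrum. Suppose that the closed fiber $X_0$ is one-dimensional and has a component $Z_1$ that is not a rational curve. Then $R$ has no small Cohen-Macaulay algebra.
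\end{proposition}

\begin{proof}
Put $R_1=R[[s]]$ and $X_1=X\otimes_RR_1$. The scheme $X_1$ is regular, because $s=0$ is a regular Cartier divisor containing all its closed points. The scheme $U=\Spec(R_1)\setminus V(\fm R_1)$ is an open subset of $X_1$, whose complement has codimension $d-1\ge2$.

Choose a closed point $z\in Z_1$ that is smooth on $(X_0)_{\rm red}$, and an element $h\in\cO_{X,z}$ that restricts to a uniformizer of $Z_1$. The rings $\cO_{X_1,z}/(h-s)$ and $\cO_{X_1,z}/(h)$ are quasi-finite over the henselian ring $R_1$, hence finite. So they define effective Cartier divisors $\Gamma$ and $\Gamma'$ on $X_1$. The line bundle $\cL=\cO(\Gamma-\Gamma')$ is trivial modulo $s$.

Let $\widetilde Z$ be the normalization of $Z_1$. The pullback of $\cL$ to $\widetilde Z\otimes_kk((s))$ is $\cO(z_s-z)$, where $z_s$ is a point at which $h$ takes the value $s$. The curve $\widetilde Z$ has positive genus, so it embeds in its Jacobian. All torsion points of the Jacobian are defined over $k$, and $z_s$ is not. Therefore $\cL$ has infinite order. As $X_1$ is regular and $X_1\setminus U$ has codimension at least two, $\cL|_U$ has infinite order as well.

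Suppose that $S$ is a small Cohen-Macaulay $R$-algebra. We may assume that it is local. Then $S_1=S[[s]]$ is a Cohen-Macaulay local ring of dimension $d+1$, finite over $R_1$. Let $U'\subset\Spec(S_1)$ be the preimage of $U$, and let $\cL'$ be the pullback of $\cL$ to $U'$. If $\fp\in U'$ and $\dim(S_1/\fp)=j$, then $\cL'_\fp$ has depth $d+1-j$, and $(\fm S_1+\fp)/\fp$ has height at least $j-1$. The sum of these two numbers is at least $d\ge3$. By Grothendieck's finiteness theorem \cite[Theorem 9.5.2]{BS}, the $S_1$-modules $H^0(U',\cL')$ and $H^1(U',\cL')$ are finitely generated.

The divisor $s=0$ of $U'$ is the punctured spectrum of $S$, and $\cL'$ is trivial on it. Since $\depth(S)\ge3$, we get an exact sequence
$$
H^0(U',\cL')\xrightarrow{s}H^0(U',\cL')\to S\to H^1(U',\cL')\xrightarrow{s}H^1(U',\cL')\to0.
$$
By Nakayama's lemma, first $H^1(U',\cL')=0$, and then $H^0(U',\cL')$ is cyclic. As $U'$ is quasi-affine, $\cL'$ is generated by one section, so it is trivial.

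A reduced irreducible component of $U'$ is finite and surjective over the normal scheme $U$, say of degree $n$. Taking norms shows that $\cL^n|_U$ is trivial. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{NoAlgebra}]
Let $\varpi$ be a uniformizer of $V$, and let $k$ be its residue field. Choose a smooth cubic curve $\mathcal{E}\subset\bP^2_V$, put $L=\cO_{\mathcal{E}}(1)$, and choose sections $x,y$ of $L$ without a common zero. Consider
$$
\mathcal{X}=\Spec_{\mathcal{E}}\Sym(La\oplus Lb)\quad\mbox{and}\quad T=H^0(\mathcal{X},\cO_{\mathcal{X}}),
$$
where $a,b$ are variables. The ring $T$ is the Segre product of the cone over $\mathcal{E}$ with $V[a,b]$. (For the Fermat cubic, it is the four-dimensional example in \cite[Theorem 1.4]{ST}.) The morphism $\mathcal{X}\to\Spec(T)$ is projective. It contracts the zero section $\mathcal{E}$ to $V(T_+)=\Spec(V)$ and is an isomorphism elsewhere.

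Let $\widehat T$ be the completion of $T$ at $(\varpi)+T_+$, and let $X\subset\mathcal{X}\otimes_T\widehat T$ be the divisor
$$
\varpi=xa+yb.
$$
Its closed fiber is the elliptic curve $\mathcal{E}_k$. At each closed point of $\mathcal{E}_k$, the elements $\varpi$ and $xa+yb$ are part of a regular system of parameters of $\mathcal{X}$. So $X$ is a connected regular scheme of dimension three, flat over $V$. In $\Spec(\widehat T)$, the equation of $X$ meets $V(T_+)$ only at the closed point. Therefore $R=H^0(X,\cO_X)$ is a three-dimensional complete normal local domain, flat over $V$ and with residue field $k$, and $X\to\Spec(R)$ is an isomorphism over the punctured spectrum. The ring $R$ has a small Cohen-Macaulay module by Theorem \ref{Main}, and it has no small Cohen-Macaulay algebra by Proposition \ref{Picard}.
\end{proof}

The following consequence was proved in dimension at least four in \cite[Proposition 1.5(2)]{ST}.

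\begin{corollary}
Every three-dimensional complete local domain of mixed characteristic with algebraically closed residue field $k$ has a module-finite normal domain extension without small Cohen-Macaulay algebras.
\end{corollary}

\begin{proof}
The given ring and the ring $R$ of Theorem \ref{NoAlgebra} for $V=W(k)$ are both finite extensions of a power series ring in two variables over $W(k)$. Take the integral closure of this power series ring in a compositum of their fraction fields. A small Cohen-Macaulay algebra over it would be one over $R$.
\end{proof}

The regularity of $X$ enters Theorem \ref{Core}(1) through the flatness of the Frobenius map, and our proof does not cover singular models. We close with the resulting question.

\begin{Problem}
Does Theorem \ref{Main} remain true if $X$ is only assumed to have log terminal singularities in characteristic zero, or to be locally a splinter in residue characteristic $p$?
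\end{Problem}

\begin{thebibliography}{99}

\bibitem{AH}
K. Altmann and J. Hausen, \emph{Polyhedral divisors and algebraic torus actions}, Math. Ann. \textbf{334} (2006), 557--607.

\bibitem{ACK}
L. \'Alvarez-C\'onsul and A. King, \emph{A functorial construction of moduli of sheaves}, Invent. Math. \textbf{168} (2007), 613--666.

\bibitem{Anghel}
C. Anghel, \emph{Polarized varieties without arithmetically Cohen-Macaulay bundles and section rings without graded maximal Cohen-Macaulay modules in characteristic zero}, arXiv:2609.15589.

\bibitem{Survey}
C. Anghel, \emph{The recent counterexamples to the Eisenbud-Schreyer-Weyman Ulrich problem (2003) and to Hochster's small Cohen-Macaulay conjecture (1973): a survey, with a generalization to arbitrary dimension}, arXiv:2610.30027.

\bibitem{Bhatt}
B. Bhatt, \emph{On the non-existence of small Cohen-Macaulay algebras}, J. Algebra \textbf{411} (2014), 1--11.

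\bibitem{BS}
M. Brodmann and R. Y. Sharp, \emph{Local cohomology}, second edition, Cambridge University Press, 2013.

\bibitem{BH}
W. Bruns and J. Herzog, \emph{Cohen-Macaulay rings}, revised edition, Cambridge University Press, 1998.

\bibitem{Chen}
L. Chen, \emph{A local cohomology obstruction to small Cohen-Macaulay modules}, arXiv:2609.24142.

\bibitem{Faltings}
G. Faltings, \emph{Stable $G$-bundles and projective connections}, J. Algebraic Geom. \textbf{2} (1993), 507--568.

\bibitem{SGA2}
A. Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux (SGA 2)}, North-Holland, 1968.

\bibitem{Hochster}
M. Hochster, \emph{Topics in the homological theory of modules over commutative rings}, CBMS Regional Conference Series \textbf{24}, Amer. Math. Soc., 1975.

\bibitem{IQS}
G. Ivanyos, Y. Qiao and K. V. Subrahmanyam, \emph{Constructive non-commutative rank computation is in deterministic polynomial time}, Comput. Complexity \textbf{27} (2018), 561--593; arXiv:1512.03531.

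\bibitem{Katz}
D. Katz, \emph{On the existence of maximal Cohen-Macaulay modules over $p$th root extensions}, Proc. Amer. Math. Soc. \textbf{127} (1999), 2601--2609.

\bibitem{Lipman}
J. Lipman, \emph{Desingularization of two-dimensional schemes}, Ann. of Math. \textbf{107} (1978), 151--207.

\bibitem{OpenAI}
OpenAI, \emph{A complete local domain without a small Cohen-Macaulay module}, preprint (2026), github.com/openai/math.

\bibitem{Popescu}
D. Popescu, \emph{General N\'eron desingularization and approximation}, Nagoya Math. J. \textbf{104} (1986), 85--115.

\bibitem{RG}
M. Raynaud and L. Gruson, \emph{Crit\`eres de platitude et de projectivit\'e}, Invent. Math. \textbf{13} (1971), 1--89.

\bibitem{Roberts}
P. Roberts, \emph{Multiplicities and Chern classes in local algebra}, Cambridge University Press, 1998.

\bibitem{Schoutens}
H. Schoutens, \emph{A differential-algebraic criterion for obtaining a small maximal Cohen-Macaulay module}, arXiv:1911.05335.

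\bibitem{ST}
K. Shimomoto and E. Tavanfar, \emph{On local rings without small Cohen-Macaulay algebras in mixed characteristic}, arXiv:2109.12700.

\bibitem{STRemarks}
K. Shimomoto and E. Tavanfar, \emph{Remarks on the Small Cohen-Macaulay conjecture and new instances of maximal Cohen-Macaulay modules}, arXiv:2203.10368.

\bibitem{Xie}
L. Xie, \emph{On an instance of the small Cohen-Macaulay conjecture II}, arXiv:2608.10962.

\end{thebibliography}

\end{document}
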